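\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sw}{\operatorname{SW}}
\newcommand{\w}{\operatorname{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Necessary and sufficient conditions in the central limit theorem for the empirical sliced Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

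\begin{abstract}
For every $p>1$ and every dimension, we characterize the pairs of probabilities $P,Q$ with finite $p$-th moments for which the empirical sliced cost $\sw_p^p(P_n,Q)$ satisfies a central limit theorem centered at $\sw_p^p(P,Q)$. Under moments of order $2p$ alone, the fluctuations around the mean always converge, with one or two samples, and population centering is valid exactly when an explicit modulus vanishes at zero. The same modulus determines the order of the bias, which answers a question of Rodr\'iguez-V\'itores, del Barrio and Loubes. In particular, population centering is valid whenever one support is connected and both laws satisfy the Lorentz condition $L^{2p,p}$. This tail condition is optimal, even among positive smooth densities. We also treat Monte Carlo slicing and variance estimation, and characterize convergence at rate $n^{-p/2}$ when $P=Q$.
\end{abstract}

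\section{Introduction}

Confidence statements about optimal transport costs require limit laws centered at the population cost. For the Wasserstein distance $\w_p$ in high dimension, the bias of the empirical cost is generally too large for such laws to hold \cite{MN}. The sliced distance \cite{BRPP} avoids this obstacle by comparing one-dimensional projections:
\[
\sw_p^p(P,Q)=\int_{\Sd}\w_p^p(P^\theta,Q^\theta)\,d\sigma(\theta).
\]
Here $P^\theta$ is the image of $P$ under $x\mapsto\ip\theta x$, and $\sigma$ is the uniform probability on the sphere. Let $P_n$ be the empirical measure of $n$ independent observations from $P$. This paper determines when
\begin{equation}\label{eq:goal}
\sqrt n\bigl(\sw_p^p(P_n,Q)-\sw_p^p(P,Q)\bigr)\ \text{ converges weakly to a centered Gaussian law}.
\end{equation}
The limit is allowed to be degenerate.

\subsection*{Related work}

For $p>1$, the first results of the form \eqref{eq:goal} concerned compactly supported measures or trimmed distances \cite{MBW,XN,GKRS,HMWM}. The closest work to ours is that of Rodr\'iguez-V\'itores, del Barrio and Loubes \cite{RBL}, who allow unbounded supports. Their Theorem 3.3 is a central limit theorem (CLT) centered at the mean. It assumes moments of order $2p(1+\gamma)$, $\gamma>0$, and that $P$ has a density and a support with negligible boundary and connected interior. To reach \eqref{eq:goal}, their Theorem 4.2 and Corollary 4.3 also require three things: each projected density-quantile function is positive, continuous and monotone near the endpoints; a functional $\operatorname{SJ}_\alpha(P)$ is finite for some $\alpha>1$; and further moments, depending on $\alpha$, exist. They ask for necessary and sufficient conditions for the bias to be $O(n^{-1/2})$, and for a theory of the case $P=Q$.

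On the line, the CLT centered at the mean is known under moments of order $2p$ when one support is connected \cite{BGL}. The available results with population centering and unbounded supports assume regular densities \cite{BGL,BFK}; see the survey \cite{survey}. Non-Gaussian limits caused by non-unique potentials are described, for compact supports, in \cite{HKMS}. Rates of estimation under moment conditions are obtained in \cite{SH,Tran}. In particular, Tran \cite{Tran} shows that the worst-case risk of the plug-in estimator has order $n^{-1/2}$ on moment classes of order larger than $2p$, and order $\sqrt{(\log n)/n}$ at order $2p$. These bounds do not decide \eqref{eq:goal} for a given pair.

\subsection*{Contributions}

We obtain the following results for all $p>1$ and $d\ge1$.
\begin{itemize}
\item The fluctuations around the mean converge for \emph{all} $P,Q$ with moments of order $2p$. We identify the limit and determine when it is Gaussian (Theorem \ref{th:fluct}).
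\item The bias is bounded above and below in terms of one explicit modulus $\omega$ (Theorem \ref{th:bias}). Under moments of order $2p$, \eqref{eq:goal} holds if and only if $\omega(0+)=0$ (Theorem \ref{th:clt}).
\item Consequently, all the additional hypotheses of Theorem 4.2 of \cite{RBL} can be deleted from their Corollary 4.3. A connected support and a Lorentz tail condition suffice (Corollary \ref{cor:lorentz}). This tail condition is optimal, and moments of order $2p$ are not enough, even for positive smooth densities (Proposition \ref{prop:sharp}).
\item Theorem \ref{th:full} characterizes \eqref{eq:goal} assuming only moments of order $p$.
\end{itemize}
Section \ref{sec:inference} extends the inference procedure of \cite{RBL} to the setting of Theorem \ref{th:clt}, and Section \ref{sec:null} treats $P=Q$.

Our starting point is a classical expression of $\w_p^p$ as a double integral of distribution functions; see \cite[Theorem 2.11]{BL}, and \cite{VMK} for a recent computational use in the sliced setting. It reduces the bias to a computation with binomial variables. The use of the Efron--Stein inequality for transport costs comes from \cite{BLou,BGL,RBL}. Here we apply it to pieces of the double integral, so that no stability theory for potentials is needed. Proofs are collected in the appendix.

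\subsection*{Notation}

Throughout, $p>1$, $h(x)=|x|^p$, and $P,Q$ belong to $\cP_p$, the set of probabilities on $\R^d$ with finite $p$-th moment. The samples $X_i\sim P$ and $Y_j\sim Q$ are independent, with empirical measures $P_n$ and $Q_m$. We allow $m=\infty$, with $Q_\infty=Q$, and set
\[
T=\sw_p^p(P,Q),\qquad T_{n,m}=\sw_p^p(P_n,Q_m),\qquad N=(1/n+1/m)^{-1}.
\]
The index $m=\infty$ is usually omitted. A \emph{sampling scheme} is a sequence $m=m(n)\to\infty$ with $n/(n+m)\to\lambda\in[0,1]$. This includes the one-sample problem, where $\lambda=0$.

The distribution functions of $P^\theta,Q^\theta,P_n^\theta,Q_m^\theta$ are $F_\theta,G_\theta,F_{\theta,n},G_{\theta,m}$, and inverses are left-continuous. Weak convergence is written $\rightsquigarrow$. Convergence in $\w_q$ means weak convergence together with convergence of the $q$-th absolute moments. The positive constants $c,C$ may change from line to line. Finally,
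\[
\tau(r)=P(\|x\|\ge r)+Q(\|y\|\ge r).
\]

\section{Integral representation and sliced potentials}\label{sec:rep}

On the space $\cE=\Sd\times\R^2$, with points $z=(\theta,s,t)$ and $|z|:=|s|\vee|t|$, consider the measure
\[
d\mu=h''(s-t)\,d\sigma(\theta)\,ds\,dt .
\]
It satisfies $\mu(|z|\le r)=2(2r)^p$. We regard the following as functions on $\cE$:
\begin{gather*}
F=F_\theta(s),\quad G=G_\theta(t),\quad F_n=F_{\theta,n}(s),\quad G_m=G_{\theta,m}(t),\\
I_x=\ind\{\ip\theta x\le s\},\qquad I'_y=\ind\{\ip\theta y\le t\},\qquad \chi=\ind\{F>G\}-\ind\{t<s\},\\
\kappa=\min(F,G,1-F,1-G),\qquad \rho^2=(\sqrt F-\sqrt G)^2+(\sqrt{1-F}-\sqrt{1-G})^2 .
\end{gather*}
Thus $\rho=\rho(F,G)$ is the Hellinger distance between two Bernoulli laws. Put $\Psi(a)=a_+-a\ind\{t<s\}$, and define
\[
\xi(x)=\int\chi\,(I_x-F)\,d\mu,\qquad \zeta(y)=-\int\chi\,(I'_y-G)\,d\mu,\qquad
e_{n,m}=\begin{cases}(F_n-G_m)_+&\text{if }F\le G,\\ (G_m-F_n)_+&\text{if }F>G.\end{cases}
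\]

\begin{lemma}\label{lem:rep}
We have $T=\int\Psi(F-G)\,d\mu$ and
\begin{equation}\label{eq:tail}
\kappa\le\tau(|z|),\qquad |\chi|\max\{F(1-F),G(1-G)\}\le\tau(|z|),\qquad\int\tau(|z|)\,d\mu<\infty .
\end{equation}
The functions $\xi\in L^1(P)$ and $\zeta\in L^1(Q)$ are centered, and almost surely
\begin{equation}\label{eq:dec}
T_{n,m}-T=\int\xi\,dP_n+\int\zeta\,dQ_m+R_{n,m},\qquad R_{n,m}:=\int e_{n,m}\,d\mu\ge0 .
\end{equation}
\end{lemma}

The linear terms are tied to duality through the set
\[
Z=\{0<F=G<1\}.
\]
By Fubini's theorem, $\mu(Z)=0$ exactly when, for almost every $\theta$, the functions $F_\theta^{-1}$ and $G_\theta^{-1}$ have no common jump in $(0,1)$. This holds if $P$ or $Q$ has connected support.

Write $\xi(x)=\int\xi^\theta(\ip\theta x)\,d\sigma(\theta)$, where $\xi^\theta$ is obtained by integrating in $(s,t)$ only. Define $\zeta^\theta$ in the same way.

\begin{lemma}\label{lem:pot}
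For $P^\theta\otimes P^\theta$-almost all $(a,a')$,
\begin{equation}\label{eq:pot}
\xi^\theta(a')-\xi^\theta(a)=\int_a^{a'}h'\bigl(s-G_\theta^{-1}(F_\theta(s))\bigr)\,ds .
\end{equation}
If $\mu(Z)=0$, then for almost every $\theta$ every optimal transport potential from $P^\theta$ to $Q^\theta$ equals $\xi^\theta$, $P^\theta$-a.s., up to a constant. The same holds for $\zeta^\theta$ and the potentials from $Q^\theta$ to $P^\theta$.
\end{lemma}

When $\mu(Z)=0$, the quantities
\[
v_{P,Q}^2=\int\xi^2\,dP,\qquad v_{Q,P}^2=\int\zeta^2\,dQ,\qquad v_\lambda^2=(1-\lambda)v_{P,Q}^2+\lambda v_{Q,P}^2
\]
are therefore the asymptotic variances of \cite{RBL}.

\section{Limit theorem centered at the mean}\label{sec:fluct}

\subsection{A localized Efron--Stein bound}

The next bound shows that the distant part of $\cE$ contributes little to the variance, uniformly in the sample sizes.

\begin{proposition}\label{prop:ES}
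Let $P,Q\in\cP_{2p}$ and $M\ge0$. For every Borel set $A\subset\{|z|>M\}$ and all $n,m$,
\[
N\Var\int_A\Psi(F_n-G_m)\,d\mu\le4^{p+1}\varepsilon(M),\qquad \varepsilon(M):=\int_{\|x\|>M}\|x\|^{2p}\,d(P+Q)(x).
\]
\end{proposition}

\subsection{The limit law}

Let $\G$ be the centered Gaussian element of $L^2(e^{-|z|}\mu)$ with covariance
\[
(1-\lambda)\Cov\bigl(I_{X_1}(z),I_{X_1}(z')\bigr)+\lambda\Cov\bigl(I'_{Y_1}(z),I'_{Y_1}(z')\bigr),
\]
and put
\[
\Gamma_M=\int_{|z|\le M}\bigl[\chi\G+\ind_Z(\G_+-\E\G_+)\bigr]d\mu .
\]

\begin{theorem}\label{th:fluct}
Let $P,Q\in\cP_{2p}$. As $M\to\infty$, $\Gamma_M$ converges in $L^2$ to a variable $\Gamma$. Along every sampling scheme,
\[
\sqrt N\,(T_{n,m}-\E T_{n,m})\to\Gamma\quad\text{in }\w_2 .
\]
The law of $\Gamma$ is Gaussian if and only if $\mu(Z)=0$. In that case $v_{P,Q}$ and $v_{Q,P}$ are finite, and $\Gamma\sim\mathcal N(0,v_\lambda^2)$.
\end{theorem}

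The order $2p$ cannot be lowered in general: for $Q=\delta_0$, $T_n$ is a constant multiple of $n^{-1}\sum_i\|X_i\|^p$.

\section{Centering at the population cost}\label{sec:bias}

\subsection{The order of the bias}

Let $B_{n,m}=\E T_{n,m}-T=\E R_{n,m}$. For $\delta>0$, define
\begin{equation}\label{eq:omega}
\omega(\delta)=\int_{\{\rho\le\delta\}}\min\Bigl(\sqrt\kappa,\frac\kappa\delta\Bigr)d\mu .
\end{equation}
This modulus measures how close the projected quantile functions come to jumping at the same level. It is symmetric in $P$ and $Q$, and it is at most $\delta^{-1}\int\kappa\,d\mu<\infty$. The condition $\omega(0+)=0$ forces $\mu(Z)=0$.

\begin{theorem}\label{th:bias}
There are universal constants $c,C$ such that, with $c_0=1/100$, for all $P,Q\in\cP_p$ and all $n,m$,
\begin{equation}\label{eq:bias}
c\,\omega\Bigl(\frac{c_0}{\sqrt{n\wedge m}}\Bigr)\le\sqrt N\,B_{n,m}\le C\sum_{l\ge0}e^{-c4^l}\,\omega\Bigl(\frac{2^l}{\sqrt N}\Bigr).
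\end{equation}
For every $\gamma>0$, $B_n=O(n^{-\gamma})$ if and only if $\omega(\delta)=O(\delta^{2\gamma-1})$ as $\delta\to0$. The same equivalence holds with $o$ in place of $O$.
\end{theorem}

The case $\gamma=1/2$ answers the question of \cite{RBL}: $\sqrt nB_n$ is bounded if and only if $\omega$ is bounded near zero.

\subsection{The central limit theorem}

\begin{theorem}\label{th:clt}
For $P,Q\in\cP_{2p}$, the following are equivalent.
\begin{itemize}
\item[(i)] $\omega(\delta)\to0$ as $\delta\to0$.
\item[(ii)] Along every sampling scheme, $\sqrt N(T_{n,m}-T)\to\mathcal N(0,v_\lambda^2)$ in $\w_2$.
\item[(iii)] Along some sampling scheme with $\lambda<1$, $\sqrt N(T_{n,m}-T)$ converges weakly to a centered Gaussian law.
\end{itemize}
\end{theorem}

A tail condition reduces (i) to the absence of common jumps.

\begin{corollary}\label{cor:lorentz}
Suppose that
\begin{equation}\label{eq:lorentz}
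\int_0^\infty r^{p-1}\sqrt{\tau(r)}\,dr<\infty .
\end{equation}
Then, along every sampling scheme,
\[
\sqrt N(T_{n,m}-T)\to\Gamma+\frac1{\sqrt{2\pi}}\int_Z\sqrt{F(1-F)}\,d\mu\quad\text{in }\w_2 .
\]
The limit is $\mathcal N(0,v_\lambda^2)$ if $\mu(Z)=0$, for instance if one support is connected. Otherwise it is not Gaussian.
\end{corollary}

Condition \eqref{eq:lorentz} says that $\|X_1\|$ and $\|Y_1\|$ belong to the Lorentz space $L^{2p,p}$. By the Cauchy--Schwarz inequality, it holds if $\|x\|^{2p}\log^{1+\epsilon}(2+\|x\|)$ is integrable under $P+Q$ for some $\epsilon>0$. Its analogue for $p=1$ is the condition of \cite{BGM}, and integrals of this type appear in the upper bounds for $\E\w_p^p(P_n,P)$ in \cite[Section 7]{BL}. No weaker bound on the tails suffices.

\begin{proposition}\label{prop:sharp}
Let $\tau_0:(0,\infty)\to(0,1]$ be nonincreasing, with
\[
\int_0^\infty r^{2p-1}\tau_0(r)\,dr<\infty,\qquad\int_0^\infty r^{p-1}\sqrt{\tau_0(r)}\,dr=\infty .
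\]
In every dimension there are $P\ne Q$ in $\cP_{2p}$, with positive $C^\infty$ densities and $\tau(r)\le\tau_0(r)$ for large $r$, such that $\sqrt n(T_n-T)\to+\infty$ in probability.
\end{proposition}

An admissible choice is $\tau_0(r)=r^{-2p}(\log r)^{-2}$ for large $r$.

\subsection{Removing the moment assumption}

Outside $\cP_{2p}$, part of the bias may come from events too rare to affect weak convergence. This part of $\omega$ has to be truncated. Let $\omega_0$ be defined as in \eqref{eq:omega}, with the integral restricted to
\[
\cE_0=\{G\le2F,\ 1-G\le2(1-F)\}.
\]
For integers $j\ge-1$, put
\[
H_j=\{2F<G,\ 2^{-j-2}<G\le2^{-j-1}\},\qquad\psi_j(x)=\int_{H_j}I_x\,d\mu .
\]

\begin{theorem}\label{th:full}
Let $P,Q\in\cP_p$.
\begin{itemize}
\item[(a)] Statement \eqref{eq:goal} holds if and only if the following three conditions hold:
\[
\text{\rm(A)}\ \ \xi\in L^2(P);\qquad
\text{\rm(B)}\ \ \lim_{\delta\to0}\omega_0(\delta)=0;\qquad
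\text{\rm(C)}\ \ \lim_{j\to\infty}2^j\int\min(2^{-j/2}\psi_j,1)\,dP=0 .
\]
The limit is then $\mathcal N(0,v_{P,Q}^2)$.
\item[(b)] The convergence \eqref{eq:goal} holds in $\w_1$ if and only if $\xi\in L^2(P)$ and $\omega(0+)=0$. If, in addition, $\zeta\in L^2(Q)$, then $\sqrt N(T_{n,m}-T)\to\mathcal N(0,v_\lambda^2)$ in $\w_1$ along every sampling scheme.
\end{itemize}
\end{theorem}

For example, let $P$ have connected support contained in the ball of radius $M$. By \eqref{eq:tail} and Minkowski's inequality, both $\|\xi\|_{L^2(P)}$ and $\int\sqrt\kappa\,d\mu$ are at most $\int_{|s|\le M}\sqrt{\tau(|z|)}\,d\mu$. This integral is finite if $Q$ has a moment of order larger than $2(p-1)$, and then (b) gives \eqref{eq:goal}. When $p<2$, this covers every $Q\in\cP_p$.

\section{Finitely many directions and variance estimation}\label{sec:inference}

Let $\Theta_1,\dots,\Theta_k$ be independent with law $\sigma$, and independent of the data. Put
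\[
T_{n,m,k}=\frac1k\sum_{l=1}^k\w_p^p(P_n^{\Theta_l},Q_m^{\Theta_l}),\qquad w^2=\Var\w_p^p(P^{\Theta_1},Q^{\Theta_1}).
\]
For a direction $\theta$ with ordered projections $s_{(1)}\le\dots\le s_{(n)}$ of the $X_i$, define $\hat\xi^\theta$ at these points, up to a constant, by
\[
\hat\xi^\theta(s_{(i+1)})-\hat\xi^\theta(s_{(i)})=|s_{(i+1)}-y_i|^p-|s_{(i)}-y_i|^p,\qquad y_i=G_{\theta,m}^{-1}(i/n).
\]
This is the empirical form of \eqref{eq:pot}. Let $\hat v^2$ be the empirical variance of the $n$ numbers $k^{-1}\sum_l\hat\xi^{\Theta_l}(\ip{\Theta_l}{X_i})$.

\begin{proposition}\label{prop:inf}
Let $P,Q\in\cP_{2p}$ and $\omega(0+)=0$. Along any sampling scheme, if $k\to\infty$ and $k/(k+N)\to\vartheta\in[0,1]$, then
\[
\sqrt{\frac{kN}{k+N}}\,(T_{n,m,k}-T)\rightsquigarrow\mathcal N\bigl(0,(1-\vartheta)w^2+\vartheta v_\lambda^2\bigr),\qquad \hat v^2\to v_{P,Q}^2\ \text{ in probability}.
\]
\end{proposition}

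The variance $v_{Q,P}^2$ is estimated symmetrically. The empirical variance of the summands of $T_{n,m,k}$ is consistent for $w^2$ under moments of order $2p$ \cite[Proposition 6.1]{RBL}. Hence the studentized statistic of \cite{RBL} is asymptotically standard normal whenever the limiting variance is positive.

\section{The degenerate case}\label{sec:null}

When $P=Q$, the variance $v_\lambda^2$ vanishes. Write $q_\theta=F_\theta^{-1}$. Following \cite{BL,MBW}, let
\[
\operatorname{SJ}_p(P)=\int_{\Sd}\int_0^1(t(1-t))^{p/2}q_\theta'(t)^p\,dt\,d\sigma(\theta)
\]
if $q_\theta$ is locally absolutely continuous on $(0,1)$ for almost every $\theta$, and $\operatorname{SJ}_p(P)=\infty$ otherwise. Let $\mathbb B(\theta,t)$ be a centered Gaussian process with the same covariance as $\ind\{\ip\theta{X_1}\le q_\theta(t)\}$.

\begin{theorem}\label{th:null}
Let $Q=P\in\cP_p$. The sequence $n^{p/2}T_n$ is tight if and only if $\operatorname{SJ}_p(P)<\infty$. In that case, along every sampling scheme,
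\[
N^{p/2}T_{n,m}\rightsquigarrow\int_{\Sd}\int_0^1|\mathbb B(\theta,t)|^p\,q_\theta'(t)^p\,dt\,d\sigma(\theta).
\]
\end{theorem}

For $d=1$, the corresponding criterion in expectation is due to Bobkov and Ledoux \cite{BL}, and the limit law is given in \cite{survey} under continuity and monotonicity conditions on the density. Beare and Kaji \cite{BK} characterize convergence of the quantile process in $L^1$.

\section*{Conclusion}

The one-sample CLT \eqref{eq:goal} is now characterized on all of $\cP_p\times\cP_p$, and its two-sample version on $\cP_{2p}\times\cP_{2p}$. Under the optimal tail condition \eqref{eq:lorentz}, common jumps of the projected quantile functions are the only obstruction.

Two questions are not settled here. For two samples outside $\cP_{2p}$, we give only sufficient conditions. When $P=Q$ and $\operatorname{SJ}_p(P)=\infty$, as for Gaussian laws with $p\ge2$, Theorem \ref{th:null} shows that $n^{p/2}T_n$ is not tight, but it does not identify the correct normalization.

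\appendix
\section*{APPENDIX}

We use two symmetries. First, off the null set $\{s=t\}$,
\[
\Psi(F-G)=(F-G)_+\ind\{s<t\}+(G-F)_+\ind\{t<s\},
\]
which is unchanged when $(P,s)$ and $(Q,t)$ are exchanged. Second, the \emph{reflection} $z\mapsto-z$ preserves $\mu$ and turns $F,G,F_n$ into $1-F,1-G,1-F_n$ almost everywhere.

\section{Proofs of Section \ref{sec:rep}}

\subsection{Proof of Lemma \ref{lem:rep}}

For real $a,b$,
\[
|a-b|^p=\iint h''(s-t)\bigl[\ind\{a\le s<t<b\}+\ind\{b\le t<s<a\}\bigr]ds\,dt .
\]
Take $a=F_\theta^{-1}(U)$ and $b=G_\theta^{-1}(U)$ with $U$ uniform, which is an optimal coupling. Averaging over $U$ and $\theta$ gives $T=\int\Psi(F-G)\,d\mu$.

The bound on $\kappa$ is immediate. Suppose that $\chi\ne0$ and $s<t$. Then $F>G$, so $F(1-F)$ and $G(1-G)$ are both at most $\min(F,1-G)$. Moreover $|z|=\max(-s,t)$, so this minimum is at most $\tau(|z|)$. The case $t<s$ is symmetric. Finally,
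\[
\int\tau(|z|)\,d\mu=2^{p+1}p\int_0^\infty r^{p-1}\tau(r)\,dr<\infty .
\]

Since $\E|I_{X_1}-F|=2F(1-F)$, Fubini's theorem and \eqref{eq:tail} show that $\xi$ is well defined, integrable and centered. The same holds for $\zeta$. Integrating the identity
\begin{equation}\label{eq:pointwise}
\Psi(F_n-G_m)-\Psi(F-G)=\chi\,(F_n-F-G_m+G)+e_{n,m}
\end{equation}
gives \eqref{eq:dec}. \qed

\subsection{Proof of Lemma \ref{lem:pot}}

If $0<F_\theta(s)<1$, then $F>G$ is equivalent to $t<G_\theta^{-1}(F_\theta(s))$. Hence
\[
\int\chi\,h''(s-t)\,dt=h'\bigl(G_\theta^{-1}(F_\theta(s))-s\bigr),
\]
and \eqref{eq:pot} follows.

Fix $\theta$ such that the $\theta$-section of $Z$ is null. Let $g$ be bounded with $\int g\,dP^\theta=0$. The law $(1+\epsilon g)P^\theta$ has distribution function $F+\epsilon\Delta$, where $|\Delta|\le\|g\|_\infty\min(F,1-F)$. Put $f(\epsilon)=\w_p^p((1+\epsilon g)P^\theta,Q^\theta)$. The representation gives
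\[
\Bigl|\frac{f(\epsilon)-f(0)}\epsilon-\int\xi^\theta g\,dP^\theta\Bigr|\le\iint|\Delta|\,\ind\{|F-G|\le|\epsilon\Delta|\}\,h''(s-t)\,ds\,dt .
\]
For $|\epsilon|\|g\|_\infty\le1/2$, the factor multiplying $h''$ is at most $2\|g\|_\infty\kappa$, and it tends to zero off $Z$. Thus $f'(0)=\int\xi^\theta g\,dP^\theta$.

If $\phi$ is an optimal potential, weak duality gives $f(\epsilon)\ge f(0)+\epsilon\int\phi g\,dP^\theta$ for both signs of $\epsilon$. Therefore $\int(\phi-\xi^\theta)g\,dP^\theta=0$ for every such $g$, and $\phi-\xi^\theta$ is a.s.\ constant. Perturbing $Q^\theta$ instead gives the statement for $\zeta^\theta$. \qed

\section{Proofs of Section \ref{sec:fluct}}

\subsection{Proof of Proposition \ref{prop:ES}}

Replace $X_1$ by an independent copy $X_1'$. Fix $\theta$, and put $a=\ip\theta{X_1}$ and $a'=\ip\theta{X_1'}$. Let $K$ and $K'$ count the projections of $X_2,\dots,X_n$ lying below $a$ and $a'$ respectively, with ties broken by independent uniform labels. Each count is uniform on $\{0,\dots,n-1\}$. With a further independent uniform variable $V$, set
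\[
y=G_{\theta,m}^{-1}\Bigl(\frac{K+V}n\Bigr),\qquad y'=G_{\theta,m}^{-1}\Bigl(\frac{K'+V}n\Bigr),\qquad\Xi=\max(|a|,|a'|,|y|,|y'|).
\]
Given the second sample, $y$ and $y'$ have law $Q_m^\theta$, so their unconditional law is $Q^\theta$. Consequently
\begin{equation}\label{eq:Xi}
\E\bigl[\Xi^{2p}\ind\{\Xi>M\}\bigr]\le2\varepsilon(M).
\end{equation}

The replacement changes $F_n$ only when $s$ lies between $a$ and $a'$. Its two values are then $i/n$ and $(i+1)/n$, for some $i$ between $K$ and $K'$. Write $\E_V$ for expectation over $V$ and the labels. Integrating the derivative of $\Psi$, we see that the change in $\Psi(F_n-G_m)$ has absolute value at most
\[
\frac1n\,\E_V\Bigl|\ind\Bigl\{t<G_{\theta,m}^{-1}\Bigl(\frac{i+V}n\Bigr)\Bigr\}-\ind\{t<s\}\Bigr| .
\]
The quantile here lies between $y$ and $y'$, so the difference of indicators vanishes unless $|z|\le\Xi$. The integral over $A$ therefore changes by at most
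\[
\frac1n\int\E_V\bigl[2(2\Xi)^p\ind\{\Xi>M\}\bigr]d\sigma(\theta).
\]
By Jensen's inequality and \eqref{eq:Xi}, the second moment of the change is at most $2\cdot4^{p+1}\varepsilon(M)/n^2$. If $m<\infty$, replacing $Y_1$ gives the same bound with $m$ in place of $n$. The Efron--Stein inequality bounds the variance by half the sum of these second moments over all observations, which proves the claim. \qed

\subsection{Proof of Theorem \ref{th:fluct}}

\noindent\emph{Convergence.} Put $\G_n=\sqrt N(F_n-F-G_m+G)$. By the CLT in Hilbert space, $\G_n\rightsquigarrow\G$ in $L^2(e^{-|z|}\mu)$. The fourth moments of $\G_n(z)$ are bounded uniformly in $n$ and $z$. On $Z$ we have $\sqrt Ne_{n,m}=(\G_n)_+$. Off $Z$,
\[
\sqrt Ne_{n,m}\le|\G_n|\,\ind\{|\G_n|\ge\sqrt N|F-G|\}\to0\quad\text{in }L^2(\PP),
\]
since $\G_n=0$ a.s.\ when $F=G\in\{0,1\}$. By \eqref{eq:pointwise} and the continuous mapping theorem, for every bounded Borel set $A$,
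\[
\sqrt N\int_A\bigl[\Psi(F_n-G_m)-\E\Psi(F_n-G_m)\bigr]d\mu\to\int_A\bigl[\chi\G+\ind_Z(\G_+-\E\G_+)\bigr]d\mu
\]
weakly. The fourth moments are bounded, so the convergence holds in $\w_2$.

Take $A=\{M<|z|\le M'\}$. Proposition \ref{prop:ES} gives $\E(\Gamma_{M'}-\Gamma_M)^2\le4^{p+1}\varepsilon(M)$, so $\Gamma$ exists. Splitting $\cE$ at $|z|=M$ and using the proposition again,
\[
\limsup_n\w_2\bigl(\sqrt N(T_{n,m}-\E T_{n,m}),\Gamma\bigr)\le2^{p+2}\sqrt{\varepsilon(M)} .
\]
Now let $M\to\infty$.

\medskip\noindent\emph{The case $\mu(Z)=0$.} Define $\xi_M,\zeta_M$ like $\xi,\zeta$, integrating over $\{|z|\le M\}$ only. Then $\Gamma_M$ is centered Gaussian with variance $(1-\lambda)\|\xi_M\|_{L^2(P)}^2+\lambda\|\zeta_M\|_{L^2(Q)}^2$. The Cauchy estimate above, with $\lambda=0$ and $\lambda=1$, shows that $\xi_M$ and $\zeta_M$ converge in $L^2$. Their $L^1$ limits are $\xi$ and $\zeta$. Hence $\Gamma\sim\mathcal N(0,v_\lambda^2)$.

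\medskip\noindent\emph{The case $\mu(Z)>0$.} Suppose that $\Gamma\sim\mathcal N(0,\varsigma^2)$. Expand $\G$ in independent standard normal coordinates $g_1,g_2,\dots$, and let $f_l=\E[\Gamma\mid g_1,\dots,g_l]$. This is an $L^2$ limit of the convex functions $\E[\Gamma_M\mid g_1,\dots,g_l]$, so it has a convex version.

By Jensen's inequality, $\E e^{af_l}\le e^{a^2\varsigma^2/2}$ for all $a>0$. Bounding $f_l$ below by a tangent plane and letting $a\to\infty$ gives $\|\nabla f_l\|\le\varsigma$ almost everywhere. If $\Pi_j$ denotes the projection on the $j$-th Wiener chaos, it follows that
\[
\sum_{j\ge1}j\|\Pi_j\Gamma\|_2^2\le\liminf_l\E\|\nabla f_l\|^2\le\varsigma^2=\sum_{j\ge1}\|\Pi_j\Gamma\|_2^2 .
\]
Thus $\Gamma$ lies in the first chaos, and is odd in $\G$.

On the other hand, the even part of $\Gamma_M$ is $\frac12\int_{Z\cap\{|z|\le M\}}(|\G|-\E|\G|)\,d\mu$. Its variance is nondecreasing in $M$, because absolute values of jointly centered Gaussian variables are nonnegatively correlated. This variance is positive for large $M$. Indeed, $\E\G^2=F(1-F)>0$ on $Z$, so the integral of $|\G|$ has positive mean, while it is arbitrarily small with positive probability. Hence $\Gamma$ has a nonzero even part, a contradiction. \qed

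\section{Proofs of Section \ref{sec:bias}}

\subsection{Auxiliary lemmas}

Put $b_{n,m}=\E e_{n,m}=\E(F_n-G_m)_+-(F-G)_+$, so that $B_{n,m}=\int b_{n,m}\,d\mu$. As a function of the two numbers $F,G$, it is invariant under $(F,G)\mapsto(1-F,1-G)$. We will use the inequality $\rho(a,a')^2\le2|a-a'|$.

\begin{lemma}\label{lem:bin}
The following hold with universal constants.
\begin{itemize}
\item[(i)] $b_{n,m}\le C\min(\kappa,\sqrt{\kappa/N})\,e^{-cN\rho^2}$.
\item[(ii)] If $F\le1/2$, $nF\ge1/8$ and $\rho\le c_0/\sqrt n$, then $\E(F_n-G)_\pm\ge\frac1{22}\sqrt{F/n}$ and $\E(F_n-G)^2\le2F/n$.
\item[(iii)] If $\rho\le c_0/\sqrt n$, then $b_n\ge\frac1{22}\min(\kappa,\sqrt{\kappa/n})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $F\le G$, so that $\kappa=\min(F,1-G)$. The Kullback--Leibler divergence dominates $\rho^2$, so Chernoff's bound gives $\PP(F_n\ge a)\le e^{-n\rho(F,a)^2}$ for $a\in[F,1]$. We also have
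\begin{equation}\label{eq:shift}
\PP(F_n\ge a-1/n)\le e^2e^{-n\rho(F,a)^2/4}.
\end{equation}
This is trivial if $n\rho(F,a)^2<8$. Otherwise $a-1/n\ge F$ and $\rho(F,a-1/n)\ge\rho(F,a)/2$, and Chernoff's bound applies.

Choose $a\in[F,G]$ with $\rho(F,a)=\rho(a,G)\ge\rho/2$. The variable $e_{n,m}$ vanishes outside the event $\Omega=\{F_n\ge a\}\cup\{G_m\le a\}$, and $\PP(\Omega)\le2e^{-N\rho^2/4}$. By exchangeability and \eqref{eq:shift},
\[
b_{n,m}\le\E[F_n\ind_\Omega]=F\,\PP(\Omega\mid I_{X_1}=1)\le CFe^{-N\rho^2/16}.
\]
The bound $e_{n,m}\le1-G_m$ gives the same estimate with $1-G$ in place of $F$. Hence
\begin{equation}\label{eq:b1}
b_{n,m}\le C\kappa e^{-N\rho^2/16}.
\end{equation}

Next, $e_{n,m}\le|F_n-F-G_m+G|\ind_\Omega$, and both $F(1-F)$ and $G(1-G)$ are at most $(\sqrt\kappa+\rho)^2$. By the Cauchy--Schwarz inequality,
\[
b_{n,m}\le C(\sqrt\kappa+\rho)N^{-1/2}e^{-N\rho^2/8}.
\]
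If $\rho\le\sqrt\kappa$, this and \eqref{eq:b1} prove (i). If $\rho>\sqrt\kappa$, insert $\kappa\le\sqrt{\kappa/N}\cdot\sqrt N\rho$ in \eqref{eq:b1}, and absorb $\sqrt N\rho$ in the exponential.

(ii) The variable $S=n(F_n-F)$ has variance $V=nF(1-F)\ge1/16$, and $\E S^4\le3V^2+V$. H\"older's inequality gives $\E|S|\ge V/\sqrt{3V+1}\ge\sqrt{nF/38}$. Thus $\E(F_n-F)_\pm\ge\frac1{13}\sqrt{F/n}$. Both claims now follow from
\[
|F-G|\le\rho(2\sqrt F+\rho)\le3c_0\sqrt{F/n}.
\]

(iii) Assume $F\le1/2$. By (ii), only the case $nF<1/8$ remains, and then $nG\le1/4$. If $G<F$, then $b_n=G(1-F)^n\ge7G/8$. If $G\ge F$, then $(F_n-G)_+\ge3F_n/4$, so $b_n\ge3F/4$.
\end{proof}

\begin{lemma}\label{lem:PZ}
Let $\ell\ge0$ be a jointly measurable random function on a $\sigma$-finite measure space, and let $f\ge0$ be deterministic and integrable. If $\PP(\ell(z)\ge f(z))\ge c$ for every $z$, then $\PP(\int\ell\ge\frac c2\int f)\ge c/2$.
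\end{lemma}

\begin{proof}
The variable $\int f\ind\{\ell\ge f\}$ is at most $\int\ell$, takes values in $[0,\int f]$, and has mean at least $c\int f$.
\end{proof}

\subsection{Proof of Theorem \ref{th:bias}}

Split $\cE$ into $\{\sqrt N\rho\le1\}$ and the sets $\{2^{l-1}<\sqrt N\rho\le2^l\}$, $l\ge1$. On each piece, use Lemma \ref{lem:bin}(i) and
\[
\min(\sqrt\kappa,\kappa\sqrt N)\le2^l\min(\sqrt\kappa,2^{-l}\kappa\sqrt N).
\]
Absorbing $2^l$ in the exponential gives the upper bound.

For the lower bound, assume by symmetry that $n\le m$. Then $N\ge n/2$, and $B_{n,m}\ge B_n$ by Jensen's inequality. For $\delta\in(c_0/\sqrt{n+1},c_0/\sqrt n]$ we have $1/\delta\le C\sqrt n$, so Lemma \ref{lem:bin}(iii) gives
\begin{equation}\label{eq:lower}
\omega(\delta)\le C\sqrt nB_n .
\end{equation}
This proves \eqref{eq:bias} and the ``only if'' statements.

Conversely, suppose that $\omega(\delta)=O(\delta^{2\gamma-1})$ near zero. Since $\omega(\delta)\le\delta^{-1}\int\kappa\,d\mu$, the function $\delta^{1-2\gamma}\omega(\delta)$ is bounded on $(0,\infty)$. The upper bound in \eqref{eq:bias} gives the $O$ statement, and dominated convergence in $l$ gives the $o$ statement. \qed

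\subsection{Proofs of Theorem \ref{th:clt} and Corollary \ref{cor:lorentz}}

Under (i), $\mu(Z)=0$, and $\sqrt NB_{n,m}\to0$ by \eqref{eq:bias}. Theorem \ref{th:fluct} then gives (ii), which implies (iii).

Assume (iii). By Theorem \ref{th:fluct}, the deterministic sequence $\sqrt NB_{n,m}$ is bounded. If $b$ is one of its limit points, then $\Gamma+b$ is centered, so $b=0$. Since $\lambda<1$, we obtain $\sqrt nB_n\le C\sqrt NB_{n,m}\to0$, and \eqref{eq:lower} gives (i).

For the corollary, \eqref{eq:lorentz} implies that $r^p\sqrt{\tau(r)}$ is bounded, and hence that $P,Q\in\cP_{2p}$. By \eqref{eq:tail}, it also implies $\int\sqrt\kappa\,d\mu<\infty$. By Lemma \ref{lem:bin}(i) and the ordinary CLT,
\[
\sqrt Nb_{n,m}\le C\sqrt\kappa,\qquad\sqrt Nb_{n,m}\to\ind_Z\sqrt{F(1-F)/(2\pi)} .
\]
Dominated convergence and Theorem \ref{th:fluct} finish the proof. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

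For $j\ge5$, let $a_j=\tau_0(2^{j+1})/4$. Then $a_j\downarrow0$ and $\sum_j2^{jp}\sqrt{a_j}=\infty$. Choose a strictly increasing sequence $J(j)\ge j$ such that
\[
\sum_{i=j}^{J(j)}2^{ip}\sqrt{a_i}\ge j ,
\]
and put $\eta_j=a_{J(j+1)}/2$. Let $P_0$ have a positive smooth density with $P_0(\|x\|\ge2^{j-3})\le\eta_j$ for all $j\ge5$. A locally finite mixture of bump functions with rapidly decreasing weights has this property. Let $\nu$ be a smooth probability supported in the unit ball, and let $\mathbf e$ be a unit vector. Define
\[
P=(1-a_5)P_0+\sum_{j\ge5}(a_j-a_{j+1})\,\nu(\cdot-2^j\mathbf e),\qquad Q=P(\cdot-\mathbf e).
\]
Both densities are positive and smooth. For $2^j\le r<2^{j+1}$ we have $\tau(r)\le2(a_j+\eta_j)\le\tau_0(r)$.

Consider the disjoint sets
\[
A_i=\bigl\{\ip\theta{\mathbf e}\ge\tfrac12,\ \ s,t\in[2^{i-1}\ip\theta{\mathbf e}+2,\ 2^i\ip\theta{\mathbf e}-2]\bigr\},\qquad i\ge5 .
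\]
The interval has length at least $2^{i-3}$, so $\mu(A_i)\ge c2^{ip}$. It separates the projected bumps of index less than $i$ from the others, for both $P$ and $Q$. Thus $1-F$ and $1-G$ lie in $[a_i,a_i+\eta_i]$ on $A_i$. This gives $\kappa\ge a_i$ and $\rho^2\le2\eta_i$ there.

For small $\delta$, choose $j$ with $a_{J(j+1)}<\delta^2\le a_{J(j)}$. On $A_i$, for $j\le i\le J(j)$, we have $\rho\le\delta\le\sqrt{a_i}\le\sqrt\kappa$. Therefore
\[
\omega(\delta)\ge c\sum_{i=j}^{J(j)}2^{ip}\sqrt{a_i}\ge cj\to\infty\qquad\text{as }\delta\to0 .
\]
By \eqref{eq:bias}, $\sqrt nB_n\to\infty$. The sequence $\sqrt n(T_n-\E T_n)$ is tight by Theorem \ref{th:fluct}, and the claim follows. \qed

\subsection{Proof of Theorem \ref{th:full}}

Write $R_n^A=\int_Ae_n\,d\mu$ and $H=\bigcup_jH_j=\{2F<G\}$. Up to a null set, the complement of $\cE_0$ is the disjoint union of $H$ and its reflection. Thus $R_n=R_n^{\cE_0}+2R_n^H$. For $K>0$, put
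\[
a_j(K)=2^j\int\min\Bigl(\frac{\psi_j}{K2^{j/2}},1\Bigr)dP,\qquad a(K)=\limsup_ja_j(K).
\]
Condition (C) says that $a(1)=0$.

\medskip\noindent\textbf{Step 1: upper bounds for the remainder.} The proof of Theorem \ref{th:bias}, restricted to $\cE_0$, gives
\begin{equation}\label{eq:up0}
\limsup_n\sqrt n\,\E R_n^{\cE_0}\le C\limsup_{\delta\to0}\omega_0(\delta).
\end{equation}
We claim that, with a universal constant,
\begin{equation}\label{eq:upH}
\limsup_n\E\min(\sqrt nR_n^H/K,1)\le Ca(K).
\end{equation}
We may assume $a(K)<1/64$. For fixed $j$, $\rho$ is bounded away from zero on $H_j$, so $\sqrt n\,\E R_n^{H_j}\to0$ by Lemma \ref{lem:bin}(i). Finitely many indices can therefore be discarded. Since $\min(\cdot,1)$ is subadditive, it suffices to prove that, whenever $a_j:=a_j(K)\le1/64$,
\begin{equation}\label{eq:shell}
\E\min(\sqrt nR_n^{H_j}/K,1)\le C\min(\Lambda,1/\Lambda)^{1/2}a_j,\qquad\Lambda:=n2^{-j}.
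\end{equation}

If $\Lambda\le1$, use $e_n\le F_n$ on $H_j$. The left side of \eqref{eq:shell} is then at most
\[
n\int\min\Bigl(\frac{\psi_j}{K\sqrt n},1\Bigr)dP\le\Lambda^{1/2}a_j .
\]

If $\Lambda>1$, let $D=\{\psi_j>K2^{j/2}\}$. The number of observations in $D$ has mean and variance at most $\Lambda a_j\le\Lambda/64$. By Chebyshev's inequality, it exceeds $\Lambda/16$ with probability at most $Ca_j/\Lambda$. Put
\[
\tilde F_n=\frac1n\sum_iI_{X_i}\ind\{X_i\notin D\},\qquad\tilde F=\E\tilde F_n .
\]
On $H_j$ we have $nG>\Lambda/4$ and $\tilde F\le F<G/2$. Outside the exceptional event, therefore,
\[
e_n\le(\tilde F_n-3G/4)_+\le(\tilde F_n-\tilde F-G/4)_+\le(\tilde F_n-\tilde F)^2/G .
\]
The last expression has mean at most $4\tilde F/\Lambda$. Also,
\[
\int_{H_j}\tilde F\,d\mu=\int_{D^c}\psi_j\,dP\le K2^{-j/2}a_j .
\]
The left side of \eqref{eq:shell} is thus at most $Ca_j/\Lambda+4\Lambda^{-1/2}a_j$. This proves \eqref{eq:shell}, and hence \eqref{eq:upH}.

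\medskip\noindent\textbf{Step 2: lower bounds from sample splitting.} Let primes denote quantities computed from $X_{n+1},\dots,X_{2n}$. The linear terms cancel in
\[
L_n:=T_n+T_n'-2T_{2n}=R_n+R_n'-2R_{2n}=\int\ell_n\,d\mu ,
\]
where
\[
\ell_n=\min(|F_n-G|,|F_n'-G|)\,\ind\{(F_n-G)(F_n'-G)<0\}.
\]
Define
\[
A_n=\bigl\{F\le\tfrac12,\ nF\ge\tfrac18,\ \rho\le c_0/\sqrt n\bigr\}\cup\bigl\{G\le2F,\ \tfrac1{16}\le nF<\tfrac18\bigr\}.
\]
At every point of $A_n$,
\[
\PP\bigl(\ell_n\ge c\min(\kappa,\sqrt{\kappa/n})\bigr)\ge c .
\]
On the first set, this follows from Lemma \ref{lem:bin}(ii), the Paley--Zygmund inequality and the independence of the two halves. On the second, the event $\{F_n\ge1/n,\ F_n'=0\}$ has probability bounded below, and on it $\ell_n=G\ge\kappa$. Lemma \ref{lem:PZ} yields
\begin{equation}\label{eq:low0}
\PP(\sqrt nL_n\ge c\beta_n)\ge c,\qquad\beta_n:=\int_{A_n}\min(\sqrt n\kappa,\sqrt\kappa)\,d\mu .
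\end{equation}

Take a point of $\cE_0$ with $0<F\le1/2$ and $\rho\le c_0/\sqrt n$. Either it lies in $A_n$, or it lies in $A_{2^ln}$ for some $l\ge1$ with $2^ln\kappa<1$. Using also the reflection, we get
\begin{equation}\label{eq:omega0}
\omega_0(\delta)\le C\sum_{l\ge0}2^{-l/2}\beta_{2^ln}\qquad\text{for }c_0/\sqrt{n+1}<\delta\le c_0/\sqrt n .
\end{equation}

Now take $n=2^j$ with $j\ge0$. On $H_j$ we have $1/4<nG\le1/2$ and $nF<1/4$. With $g=\min(1,K\sqrt n/\psi_j)$, set
\[
\Sigma=\sum_{i\le n}g(X_i)\psi_j(X_i),\qquad
U=\int_{H_j}\sum_{i\le n}g(X_i)I_{X_i}\prod_{l\le2n,\ l\ne i}(1-I_{X_l})\,d\mu .
\]
At each point of $H_j$, at most one summand in $U$ is nonzero. When one is, $F_n=1/n$ and $F_n'=0$, so $\ell_n\ge1/(4n)$. Hence $L_n\ge U/(4n)$.

Moreover, $U\le\Sigma$, and $\E U\ge\E\Sigma/2$ because $(1-F)^{2n-1}\ge1/2$. The summands of $\Sigma$ are independent and bounded by $K\sqrt n$, so
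\[
\E\Sigma=K\sqrt n\,a_j(K),\qquad\E\Sigma^2\le(\E\Sigma)^2+K\sqrt n\,\E\Sigma .
\]
The Paley--Zygmund inequality gives
\begin{equation}\label{eq:lowH}
\PP\Bigl(\sqrt nL_n\ge\frac{Ka_j(K)}{16}\Bigr)\ge\frac{a_j(K)}{16(1+a_j(K))},\qquad n=2^j .
\end{equation}

\medskip\noindent\textbf{Step 3: proof of (a).} Under (B) and (C), \eqref{eq:up0} and \eqref{eq:upH} show that $\sqrt nR_n\to0$ in probability. With (A), the decomposition \eqref{eq:dec} and the ordinary CLT give the limit $\mathcal N(0,v_{P,Q}^2)$.

Conversely, assume \eqref{eq:goal}. Then $\sqrt nL_n$ is tight. By \eqref{eq:low0} and \eqref{eq:omega0}, $\omega_0$ is bounded near zero. By \eqref{eq:lowH}, $a(K)\to0$ as $K\to\infty$. Step 1 now shows that $\sqrt nR_n$ is tight, and so $n^{-1/2}\sum_i\xi(X_i)$ is tight. For real i.i.d.\ summands this forces a finite second moment \cite[Section 10.1]{LT}, which is (A).

Let $(S,R)$ be a subsequential weak limit of $(n^{-1/2}\sum_i\xi(X_i),\sqrt nR_n)$. Both $S$ and $S+R$ are centered Gaussian, and $R\ge0$. Hence $R=0$, and $\sqrt nR_n\to0$ in probability. Since $0\le L_n\le R_n+R_n'$, also $\sqrt nL_n\to0$ in probability. Now \eqref{eq:low0} gives $\beta_n\to0$, and (B) follows from \eqref{eq:omega0}. Finally, \eqref{eq:lowH} with $K=1$ gives (C).

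\medskip\noindent\textbf{Step 4: proof of (b).} Convergence in $\w_1$ implies (A), by part (a). It also implies $\sqrt nB_n\to0$, so $\omega(0+)=0$ by Theorem \ref{th:bias}. Conversely, $\omega(0+)=0$ gives $\sqrt NR_{n,m}\to0$ in $L^1$. The linear terms in \eqref{eq:dec}, multiplied by $\sqrt N$, converge in $\w_2$ under the stated square integrability. \qed

\section{Proof of Proposition \ref{prop:inf}}

Write $W^\theta=\w_p^p(P^\theta,Q^\theta)$, and $W_{n,m}^\theta$ for its empirical version. Then
\[
T_{n,m,k}-T=(T_{n,m}-T)+\frac1k\sum_l(W^{\Theta_l}-T)+\epsilon_n,\qquad
k\,\E\epsilon_n^2\le\int\E(W_{n,m}^\theta-W^\theta)^2\,d\sigma ,
\]
where the inequality follows by conditioning on the data. Apply Proposition \ref{prop:ES} and Lemma \ref{lem:bin}(i) to $P^\theta,Q^\theta$. The variance of $W_{n,m}^\theta$ is $O(1/N)$ uniformly in $\theta$, and its bias is uniformly bounded and tends to zero. Thus $k\,\E\epsilon_n^2\to0$. The first two terms are independent, so Theorem \ref{th:clt} and the ordinary CLT give the stated limit.

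For the variance estimator, put $a=\ip\theta{X_1}$ and $a'=\ip\theta{X_2}$, and
\[
D^\theta=\xi^\theta(a')-\xi^\theta(a),\qquad
\hat D^\theta=\hat\xi^\theta(a')-\hat\xi^\theta(a)=\int_a^{a'}h'\bigl(s-G_{\theta,m}^{-1}(F_{\theta,n}(s))\bigr)ds .
\]
Fix $\theta$ such that the $\theta$-section of $Z$ is null. Almost surely, $F_\theta(s)$ stays in a compact subset of $(0,1)$ for $s$ strictly between $a$ and $a'$. For almost every such $s$, it is a continuity point of $G_\theta^{-1}$. The Glivenko--Cantelli theorem, bounded convergence and \eqref{eq:pot} give $\hat D^\theta\to D^\theta$ a.s.

Define $\Xi$ as in the proof of Proposition \ref{prop:ES}, now with $K+1$ and $K'+1$ the randomized ranks of $a$ and $a'$ in the sample. Then $|\hat D^\theta|\le p(2\Xi)^p$, and \eqref{eq:Xi} still holds. So $(\hat D^\theta)^2$ is uniformly integrable under $\sigma\otimes\PP$. It follows that
\[
\int\E(D^\theta)^2\,d\sigma<\infty,\qquad\int\E(\hat D^\theta-D^\theta)^2\,d\sigma\to0 .
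\]
By exchangeability, the empirical variance of the $n$ numbers $k^{-1}\sum_l\hat\xi^{\Theta_l}(\ip{\Theta_l}{X_i})-\xi(X_i)$ has mean at most
\[
\frac12\,\E\Bigl(\frac1k\sum_l\hat D^{\Theta_l}-\int D^\theta d\sigma\Bigr)^2\le\int\E(\hat D^\theta-D^\theta)^2\,d\sigma+\frac1k\int\E(D^\theta)^2\,d\sigma\to0 .
\]
The empirical variance of the $\xi(X_i)$ converges to $v_{P,Q}^2$, which finishes the proof. \qed

\section{Proof of Theorem \ref{th:null}}

With independent uniform variables $V_i$, set
\[
U_i^\theta=(1-V_i)F_\theta(\ip\theta{X_i}-)+V_iF_\theta(\ip\theta{X_i}).
\]
For each $\theta$, these variables are i.i.d.\ uniform, and $\ip\theta{X_i}=q_\theta(U_i^\theta)$ a.s. If $u_{\theta,n}$ is their empirical quantile function, then $F_{\theta,n}^{-1}=q_\theta\circ u_{\theta,n}$. Define $u'_{\theta,m}$ from the second sample in the same way, with $u'_{\theta,\infty}(t)=t$.

Where $q_\theta'(t)>0$, the events $\{U_1^\theta\le t\}$ and $\{\ip\theta{X_1}\le q_\theta(t)\}$ agree a.s. We may therefore take $\mathbb B$ to have the covariance of $\ind\{U_1^\theta\le t\}$. All norms below refer to $\sigma\otimes dt$.

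\medskip\noindent\emph{Sufficiency.} For a function $g$ on $\Sd\times(0,1)$, put
\[
\mathcal V_n[g](\theta,t)=\sqrt N\int_{u'_{\theta,m}(t)}^{u_{\theta,n}(t)}g(\theta,r)\,dr,\qquad\|g\|_*=\bigl\|\sqrt{t(1-t)}\,g\bigr\|_p .
\]
Then $N^{p/2}T_{n,m}=\|\mathcal V_n[q']\|_p^p$, where $q'(\theta,t)=q_\theta'(t)$.

By \cite[Theorem 5.3]{BL}, a law $\nu$ on $\R$ with locally absolutely continuous quantile function $q$ satisfies
\[
n^{p/2}\,\E\w_p^p(\nu_n,\nu)\le(5p)^p\int_0^1(t(1-t))^{p/2}q'(t)^p\,dt .
\]
Apply this to a primitive of $|g(\theta,\cdot)|$ and integrate in $\theta$. Together with $\E\mathbb B(\theta,t)^2=t(1-t)$, this gives
\begin{equation}\label{eq:op}
\bigl(\E\|\mathcal V_n[g]\|_p^p\bigr)^{1/p}\le10p\,\|g\|_*,\qquad\bigl(\E\|g\mathbb B\|_p^p\bigr)^{1/p}=C_p\|g\|_* .
\end{equation}

Let $g$ be continuous with compact support. Let $\alpha_n(\theta,t)$ be $\sqrt N$ times the difference of the two uniform empirical distribution functions. By Bahadur's representation for uniform quantiles, $\mathcal V_n[g]+g\alpha_n\to0$ in probability at each $(\theta,t)$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the moments of every order of both terms are bounded uniformly in $n,\theta,t$. Hence $\E\|\mathcal V_n[g]+g\alpha_n\|_p^p\to0$.

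The CLT in Hilbert space gives $\alpha_n\rightsquigarrow\mathbb B$ in $L^2$. For every $M$, the functional $\alpha\mapsto\iint\min(|g\alpha|,M)^p$ is continuous on $L^2$, and the moment bounds allow us to let $M\to\infty$. Therefore $\|\mathcal V_n[g]\|_p\rightsquigarrow\|g\mathbb B\|_p$. Such functions $g$ are dense for $\|\cdot\|_*$, and $\mathcal V_n$ is linear. By \eqref{eq:op}, the convergence extends to $g=q'$.

\medskip\noindent\emph{Necessity.} Suppose that $n^{p/2}T_n$ is tight. Fix $\eta\in(0,1/2)$ and put $\delta_n(t)=\frac12\sqrt{t(1-t)/n}$. By the Berry--Esseen theorem, for all large $n$,
\[
\PP\bigl(u_{\theta,n}(t)\ge t+\delta_n(t)\bigr)\ge\tfrac14\qquad\text{for all }\theta\text{ and all }t\in[\eta,1-\eta].
\]
Lemma \ref{lem:PZ} and tightness give a constant $K$, independent of $\eta$, such that for all large $n$,
\[
\int_{\Sd}\int_\eta^{1-\eta}n^{p/2}\bigl(q_\theta(t+\delta_n(t))-q_\theta(t)\bigr)^p\,dt\,d\sigma\le K .
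\]
By Fatou's lemma and the monotonicity of $q_\theta$, for almost every $\theta$ the difference quotients of $q_\theta$ with step $\delta_n(\eta)$ are bounded in $L^p(\eta,1-\eta)$ along a subsequence. Since $p>1$, $q_\theta$ is absolutely continuous on $(\eta,1-\eta)$. A second application of Fatou's lemma gives
\[
\int_{\Sd}\int_\eta^{1-\eta}(t(1-t))^{p/2}q_\theta'(t)^p\,dt\,d\sigma\le2^pK .
\]
Letting $\eta\to0$ shows that $\operatorname{SJ}_p(P)<\infty$. \qed

\end{document}
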